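\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Sharp trace inequalities]{A short proof of the sharp trace inequalities for fractional Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\centerline{\bf Abstract:}
We give a self-contained proof of the sharp trace inequality of Einav and Loss, with all cases of equality. Lieb's sharp Hardy-Littlewood-Sobolev inequality is proved along the way, without rearrangements and without first showing that any variational problem in a function space has a solution.

\section{Introduction}

Escobar \cite{escobar} and Beckner \cite{beckner} found the best constant and the optimizers in the inequality
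\[
\Big(\int_{\R^{n-1}} |f(x,0)|^{\frac{2(n-1)}{n-2}} \dd x\Big)^{\frac{n-2}{n-1}}
\le C_n \int_0^\infty\!\!\int_{\R^{n-1}} |\nabla f(x,t)|^2 \dd x \dd t .
\]
Einav and Loss \cite{einavloss} did the same for fractional Laplacians and for traces on subspaces of any codimension. Their proof is short, but it quotes Lieb's sharp form \cite{lieb} of the Hardy-Littlewood-Sobolev (HLS) inequality
\begin{equation}\label{hlsintro}
\int_{\R^N}\!\int_{\R^N} \frac{\overline{g(x)}\,g(y)}{|x-y|^{\lambda}} \dd x \dd y \le H \Vert g\Vert_q^2 ,
\qquad 0<\lambda<N,\quad q=\frac{2N}{2N-\lambda},
\end{equation}
together with its cases of equality. This is where the difficulty lies. In codimension zero the two theorems are equivalent, so a simpler proof of the trace inequality has to include a simpler proof of Lieb's theorem.

Lieb's proof, and the proof by competing symmetries of Carlen and Loss \cite{carlenloss}, rest on the Riesz rearrangement inequality and its strict version. Reflection positivity \cite{flinversion} covers the range $\lambda\ge N-2$, and fast diffusion \cite{ccl} the case $\lambda=N-2$.

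Closest to this note is the proof of Frank and Lieb \cite{franklieb}, which covers all $\lambda$ and grew out of \cite{flheisenberg}. They move an optimizer to the sphere and put its center of mass at the origin. The second variation then gives an inequality which, by a computation with Gegenbauer polynomials, only constants satisfy. The argument needs an optimizer to start from. Because of the conformal invariance, its existence is a substantial theorem, proved by rearrangements or by a concentration compactness analysis. Hang and Wang \cite{hangwang}, who treat the Heisenberg group and indicate the changes for $\R^N$, use optimizers of subcritical problems instead. They need a compactness theorem, the Euler-Lagrange equation, an identity of Kazdan-Warner type and a passage to the critical exponent. This yields the sharp constant, while the cases of equality require a further argument.

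Our observation is that the idea of Frank and Lieb works without any optimizer. If $F$ is \emph{any} function on the sphere such that $|F|^q$ has its center of mass at the origin, then the functions
\[
(1\pm\eps \xi_j)^{1/q}F(\xi), \qquad j=1,\dots,N+1,
\]
have exactly the same $L^q$ norm as $F$. Averaging their energies gives one inequality, (\ref{main}) below, from which both the sharp constant and the cases of equality can be read off.

To state the result, let $\widehat f(k)=\int_{\R^n} f(x)e^{-2\pi i x\cdot k}\dd x$. For $0<\alpha<n/2$ let $D_\alpha$ be the Hilbert space of tempered distributions on $\R^n$ whose Fourier transform is a function with
\[
\Vert f\Vert_{D_\alpha}^2=\int_{\R^n}|\widehat f(k)|^2\,|2\pi k|^{2\alpha}\dd k<\infty .
\]
The Schwartz space $\mathcal S(\R^n)$ is dense in $D_\alpha$. Write $x=(x',x'')\in\R^{n-m}\times\R^m$ and put $(\tau_m f)(x')=f(x',0)$ for $f\in\mathcal S(\R^n)$.

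\begin{theorem}[Sobolev trace inequality]\label{thm:trace}
Let $0\le m<n$, $\frac m2<\alpha<\frac n2$ and $p=\frac{2(n-m)}{n-2\alpha}$. Then $\tau_m$ extends uniquely to a bounded operator from $D_\alpha$ to $L^p(\R^{n-m})$, and
\begin{equation}\label{trace}
\Vert\tau_m f\Vert_p^2\le C_{m,\alpha,n}\Vert f\Vert_{D_\alpha}^2 ,
\end{equation}
where
\[
C_{m,\alpha,n}=\frac{1}{(4\pi)^{\alpha}}\,
\frac{\Gamma(n/2-\alpha)\,\Gamma(\alpha-m/2)}{\Gamma(\alpha)\,\Gamma(n/2+\alpha-m)}
\left\{\frac{\Gamma(n-m)}{\Gamma((n-m)/2)}\right\}^{\frac{2\alpha-m}{n-m}} .
\]
Equality holds if and only if $f(x)$ is a multiple of
\begin{equation}\label{traceopt}
\int_{\R^{n-m}}\frac{\dd y}{(|x'-y|^2+|x''|^2)^{(n-2\alpha)/2}\,(\gamma^2+|y-a|^2)^{(n+2\alpha-2m)/2}}
\end{equation}
for some $a\in\R^{n-m}$ and $\gamma>0$.
\end{theorem}

This is the main theorem of \cite{einavloss}. We have corrected two misprints of the arXiv version, by squaring the norm on the right of (\ref{trace}) and by integrating over $\R^{n-m}$ in (\ref{traceopt}).

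In the next section we prove Lieb's theorem and deduce Theorem \ref{thm:trace} from it by one application of Schwarz's inequality. This duality is well known; see \cite{beckner2} and \cite[Section 5]{chenlutang}. The two lemmas we use are also known in substance. We credit them where they appear and give short proofs, which need neither Brouwer's theorem nor Gegenbauer polynomials. What is new, as far as we know, is inequality (\ref{main}) and its use in place of an existence theorem.

\section{Proof of Theorem \ref{thm:trace}}

Fix $N\ge1$ and $0<\nu<N/2$, and set
\[
\beta=N-\nu,\qquad q=\frac N\beta,\qquad
I(g)=\int_{\R^N}\!\int_{\R^N}\frac{\overline{g(x)}\,g(y)}{|x-y|^{2\nu}}\dd x\dd y .
\]
Thus $\beta>\nu$, $1<q<2$, and the exponent dual to $q$ is $N/\nu$. The letters $c$ and $C$ denote positive constants that depend only on $N$ and $\nu$.

\begin{theorem}[Lieb's sharp HLS inequality]\label{thm:hls}
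For all $g\in L^q(\R^N)$,
\begin{equation}\label{hls}
I(g)\le H\Vert g\Vert_q^2,\qquad
H=\pi^\nu\,\frac{\Gamma(N/2-\nu)}{\Gamma(N-\nu)}\left\{\frac{\Gamma(N)}{\Gamma(N/2)}\right\}^{1-2\nu/N}.
\end{equation}
Equality holds if and only if
\begin{equation}\label{hlsopt}
g(x)=A\,(\gamma^2+|x-a|^2)^{-\beta}
\end{equation}
for some $A\in\C$, $\gamma>0$ and $a\in\R^N$.
\end{theorem}

\begin{remark}\label{rem:finite}
That (\ref{hls}) holds with \emph{some} finite constant is classical \cite[Section 4.3]{analysis}. For completeness, here is the usual level set argument. Let $g\ge0$ and $\Vert g\Vert_q=1$. Use H\"older's inequality where $g(x)$ or $g(y)$ exceeds $r^{-\beta}$, and $2g(x)g(y)\le g(x)^2+g(y)^2$ elsewhere, to get
\[
\iint_{|x-y|<r}g(x)g(y)\dd x\dd y\le Cr^\nu\int_{\{g>r^{-\beta}\}}g+Cr^N\int_{\{g\le r^{-\beta}\}}g^2 .
\]
Integrate against $2\nu r^{-2\nu-1}\dd r$ over $(0,\infty)$. The left side becomes $I(g)$, and each term on the right becomes a constant times $\int g^q=1$. In particular, $I$ is a continuous quadratic form on $L^q$, and it remains so if its kernel is multiplied by a bounded function.
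\end{remark}

As in \cite{lieb}, we pass to the unit sphere $\Sp^N\subset\R^{N+1}$, with its uniform probability measure $\sigma$. The stereographic map
\[
\omega(x)=\frac{(2x,\,1-|x|^2)}{1+|x|^2}
\quad\text{satisfies}\quad
1-\omega(x)\cdot\omega(y)=\frac{2|x-y|^2}{(1+|x|^2)(1+|y|^2)} .
\]
It carries the measure $V^{-1}(1+|x|^2)^{-N}\dd x$ to $\sigma$, where $V=\pi^{N/2}\Gamma(N/2)/\Gamma(N)$. Hence, if $g(x)=(1+|x|^2)^{-\beta}F(\omega(x))$, then
\begin{equation}\label{transfer}
\Vert g\Vert_q^q=V\Vert F\Vert_q^q,\qquad I(g)=2^\nu V^2E(F),
\end{equation}
where
\[
E(F)=\iint\frac{\overline{F(\xi)}\,F(\eta)}{(1-\xi\cdot\eta)^\nu}\dd\sigma(\xi)\dd\sigma(\eta).
\]
Put $\kappa=E(1)$. For $F=1$ the $\eta$ integral does not depend on $\xi$, and taking $\xi=\omega(0)$ gives
\[
2^\nu V\kappa=\int_{\R^N}\frac{\dd y}{|y|^{2\nu}(1+|y|^2)^\beta}=\pi^{N/2}\,\frac{\Gamma(N/2-\nu)}{\Gamma(\beta)} .
\]
Therefore $H=2^\nu V^{2-2/q}\kappa$, and (\ref{hls}) is equivalent to $E(F)\le\kappa\Vert F\Vert_q^2$.

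Call $F$ \emph{centered} if
\[
\Vert F\Vert_q=1\qquad\text{and}\qquad\int\xi\,|F(\xi)|^q\dd\sigma(\xi)=0 .
\]
Replacing $g(x)$ by $\gamma^\beta g(a+\gamma x)$ changes neither $I(g)$ nor $\Vert g\Vert_q$. The first lemma, applied to $\rho=|g|^q/\Vert g\Vert_q^q$, shows that this substitution and a normalization turn any $F\ne0$ into a centered function. The lemma goes back to Hersch \cite{hersch}, and the proof by minimization to Douady and Earle \cite{douadyearle}; see also \cite{laugesen}.

\begin{lemma}[Center of mass]\label{lem:center}
For every probability density $\rho$ on $\R^N$ there are $a\in\R^N$ and $\gamma>0$ such that $\int\omega\big((x-a)/\gamma\big)\rho(x)\dd x=0$.
\end{lemma}

\begin{proof}
Let
\[
h(x)=\frac{\gamma^2+|x-a|^2}{\gamma(1+|x|^2)},\qquad \Phi(a,\gamma)=\int\rho(x)\log h(x)\dd x .
\]
Since $\gamma\,(-\nabla_a,\partial_\gamma)\log h(x)=\omega((x-a)/\gamma)$, which is bounded, it suffices to show that $\Phi$ has a minimum. We have $h(x)=b_0-b\cdot\omega(x)$ with
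\[
b_0=\frac{1+\gamma^2+|a|^2}{2\gamma},\qquad b=\frac{(2a,\,1-\gamma^2-|a|^2)}{2\gamma},\qquad |b|^2=b_0^2-1 .
\]
Hence $|\log h|\le\log(2b_0)$. If a sequence $(a,\gamma)$ leaves every compact subset of $\R^N\times(0,\infty)$, then $b_0\to\infty$, and along a subsequence $b/b_0\to\theta\in\Sp^N$. Then $h(x)/b_0\to1-\theta\cdot\omega(x)$, which is positive for all $x$ with at most one exception. By dominated convergence, $\Phi/\log(2b_0)\to1$. Thus $\Phi$ tends to $+\infty$ at infinity and attains its minimum.
\end{proof}

The second lemma is the key inequality of Frank and Lieb \cite[Proposition 4.1]{franklieb}, with a remainder term. On the Heisenberg group such a remainder was noticed by Hang and Wang \cite{hangwang}, who used it to show that their subcritical optimizers approach a constant.

\begin{lemma}[Kernel inequality]\label{lem:kernel}
For all $F\in L^q(\Sp^N)$,
\begin{align*}
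Q(F)&:=\iint\overline{F(\xi)}\,F(\eta)\,\frac{\beta\,\xi\cdot\eta-\nu}{(1-\xi\cdot\eta)^\nu}\dd\sigma(\xi)\dd\sigma(\eta)\\
&\ge\frac{\beta-\nu}{\beta+1}\Big(E(F)-\kappa\,\Big|\int F\dd\sigma\Big|^2\Big).
\end{align*}
\end{lemma}

\begin{proof}
Write $t=\xi\cdot\eta$. We use the following standard facts (see \cite[Chapter IV]{steinweiss} and \cite[Proposition 4.2]{franklieb}). The spherical harmonics $Y$ of degree $\ell$ satisfy $-\Delta Y=\ell(\ell+N-1)Y$. Harmonics of different degrees are orthogonal, and their finite sums are dense in $L^q$. An operator whose kernel is integrable and depends only on $t$ acts on the harmonics of degree $\ell$ as multiplication by a number.

Let $\kappa_\ell$ and $\delta_\ell$ be these numbers for the kernels $(1-t)^{-\nu}$ and $(1-t)^{1-\nu}$, so that $\kappa_0=\kappa$. The number for the kernel of $Q$ is
\[
\mu_\ell=(\beta-\nu)\kappa_\ell-\beta\delta_\ell .
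\]
Both sides of the asserted inequality are continuous on $L^q$ by Remark \ref{rem:finite}. So we have to show that $\mu_0=0$ and that $\mu_\ell\ge\frac{\beta-\nu}{\beta+1}\kappa_\ell$ for $\ell\ge1$.

First, $\kappa_\ell\ge0$. Indeed, each kernel $t^j=\xi^{\otimes j}\cdot\eta^{\otimes j}$ is positive semidefinite, and the Taylor series of $(1-t)^{-\nu}$ has positive coefficients and is dominated by the integrable kernel $(1-|t|)^{-\nu}$.

Next, $\Delta\phi=(1-t^2)\phi''-Nt\phi'$ for a function $\phi$ of $t$. Hence, for $\eta\ne\xi$,
\[
-\Delta_\eta(1-t)^{1-\nu}=(\nu-1)\,\frac{\beta t-\nu}{(1-t)^\nu}.
\]
Multiply by a harmonic $Y(\eta)$ of degree $\ell$ and apply Green's formula outside a cap of radius $r$ around $\xi$. The boundary terms are $O(r^{N-2\nu})$ and vanish as $r\to0$, so
\[
\ell(\ell+N-1)\,\delta_\ell=(\nu-1)\,\mu_\ell .
\]
For $\ell=0$ this gives $\mu_0=0$ when $\nu\ne1$, and then for $\nu=1$ by continuity in $\nu$. For $\ell\ge1$ we solve for $\delta_\ell$, using $\ell(\ell+N-1)+\beta(\nu-1)=(\ell+\nu-1)(\ell+\beta)$:
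\[
\delta_\ell=\frac{\nu-1}{\ell+\nu-1}\cdot\frac{\beta-\nu}{\ell+\beta}\,\kappa_\ell\le\frac{\beta-\nu}{\beta+1}\,\kappa_\ell .
\]
Therefore $\mu_\ell\ge(\beta-\nu)\big(1-\frac{\beta}{\beta+1}\big)\kappa_\ell=\frac{\beta-\nu}{\beta+1}\kappa_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hls}]
Let $M=\sup\{E(F):\Vert F\Vert_q=1\}$. Then $\kappa\le M<\infty$, and by Lemma \ref{lem:center} the supremum may be restricted to centered functions.

Let $F$ be centered and $0<\eps\le1/2$. For each of the $2N+2$ vectors $e=\pm e_1,\dots,\pm e_{N+1}$, the function
\[
F_e(\xi)=(1+\eps\,e\cdot\xi)^{1/q}F(\xi)
\]
has $\Vert F_e\Vert_q=1$, and so $E(F_e)\le M$. Since $1/q=\beta/N$, Taylor's formula gives, uniformly for $u,v\in[-1,1]$,
\begin{multline*}
(1+\eps u)^{1/q}(1+\eps v)^{1/q}\\
=1+\frac{\beta\eps}{N}(u+v)+\frac{\beta\eps^2}{N^2}\Big(\beta uv-\frac\nu2(u^2+v^2)\Big)+O(\eps^3).
\end{multline*}
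Put $u=e\cdot\xi$ and $v=e\cdot\eta$, and average over $e$. The result is
\[
1+\frac{\beta\eps^2}{N^2(N+1)}\,(\beta\,\xi\cdot\eta-\nu)+O(\eps^3).
\]
Consequently the average of $E(F_e)$ differs from $E(F)+\frac{\beta\eps^2}{N^2(N+1)}Q(F)$ by at most $C\eps^3E(|F|)\le CM\eps^3$. By Lemma \ref{lem:kernel},
\begin{equation}\label{main}
\boxed{\ E(F)+c\,\eps^2\Big(E(F)-\kappa\,\Big|\int F\dd\sigma\Big|^2\Big)\le M+CM\eps^3\ }
\end{equation}
for every centered $F$, with $c$ and $C$ independent of $F$ and $\eps$.

Now use $|\int F\dd\sigma|\le\Vert F\Vert_q=1$ in (\ref{main}) and take the supremum over centered $F$. This leaves $c\,(M-\kappa)\le CM\eps$. Letting $\eps\to0$ we find $M=\kappa$, which is (\ref{hls}).

Suppose that $g\ne0$ gives equality. After a translation, a dilation and a normalization of $g$, the corresponding $F$ is centered and $E(F)=\kappa=M$. Then (\ref{main}) reads
\[
c\,\Big(1-\Big|\int F\dd\sigma\Big|^2\Big)\le C\eps .
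\]
Letting $\eps\to0$ we get $|\int F\dd\sigma|=1=\Vert F\Vert_q$. By the case of equality in H\"older's inequality, $F$ is constant, so the original $g$ has the form (\ref{hlsopt}). Conversely, $F=1$ gives equality, and hence so do all the functions (\ref{hlsopt}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Take $N=n-m$ and $\nu=n/2-\alpha$. The assumption on $\alpha$ says that $0<\nu<N/2$. Moreover $2\beta=n+2\alpha-2m$, the exponent $p=N/\nu$ is dual to $q$, and
\[
C_{m,\alpha,n}=c_{n,\alpha}H,\qquad\text{where}\quad c_{n,\alpha}=\frac{\Gamma(n/2-\alpha)}{4^\alpha\pi^{n/2}\,\Gamma(\alpha)} .
\]
For $g\in L^1(\R^N)\cap L^q(\R^N)$ define a function on $\R^n$ by
\[
(Rg)(x)=c_{n,\alpha}\int_{\R^N}\frac{g(y)\dd y}{(|x'-y|^2+|x''|^2)^\nu}.
\]
We claim that
\begin{equation}\label{riesz}
\widehat{Rg}(k)=|2\pi k|^{-2\alpha}\,\widehat g(k'),\qquad \Vert Rg\Vert_{D_\alpha}^2=c_{n,\alpha}I(g).
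\end{equation}
To see this, let $G_s(x)=(4\pi s)^{-n/2}e^{-|x|^2/4s}$. The function $\int G_s(x'-y,x'')g(y)\dd y$ has Fourier transform $e^{-s|2\pi k|^2}\widehat g(k')$, and
\[
\int_{\R^n}|\widehat g(k')|^2e^{-s|2\pi k|^2}\dd k=\iint\overline{g(y)}\,g(z)\,G_s(y-z,0)\dd y\dd z .
\]
Integration against $s^{\alpha-1}\dd s/\Gamma(\alpha)$ over $(0,\infty)$ turns $G_s(x)$ into $c_{n,\alpha}|x|^{-2\nu}$ and $e^{-s|2\pi k|^2}$ into $|2\pi k|^{-2\alpha}$, which yields (\ref{riesz}). Fubini's theorem applies to the first identity, tested against a Schwartz function, because $g\in L^1$ and each of these two powers is the sum of an integrable and a bounded function. It applies to the second because $I(|g|)<\infty$.

For $f\in\mathcal S(\R^n)$, (\ref{riesz}) and Fourier inversion give
\begin{equation}\label{adjoint}
\int_{\R^N}\overline{g}\;\tau_mf\dd y=\int_{\R^n}\overline{\widehat g(k')}\,\widehat f(k)\dd k=(Rg,f)_{D_\alpha}.
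\end{equation}
By Schwarz's inequality and Theorem \ref{thm:hls},
\begin{equation}\label{chain}
\Big|\int_{\R^N}\overline{g}\;\tau_mf\dd y\Big|^2\le c_{n,\alpha}I(g)\Vert f\Vert_{D_\alpha}^2\le C_{m,\alpha,n}\Vert g\Vert_q^2\,\Vert f\Vert_{D_\alpha}^2 .
\end{equation}
Taking the supremum over $g$ proves (\ref{trace}) on $\mathcal S(\R^n)$. By density, $\tau_m$ extends to $D_\alpha$ and satisfies (\ref{trace}) there. Likewise $R$ extends to a bounded operator from $L^q$ to $D_\alpha$. By continuity, the norm identity in (\ref{riesz}), the equality of the outer terms of (\ref{adjoint}), and (\ref{chain}) hold for all $f\in D_\alpha$ and $g\in L^q$.

Suppose that $f\ne0$ gives equality in (\ref{trace}). Choose $g$ with $\Vert g\Vert_q=1$ and $\int\overline g\,\tau_mf=\Vert\tau_mf\Vert_p$. Then both inequalities in (\ref{chain}) are equalities. The second forces $g$ to be of the form (\ref{hlsopt}), and such a $g$ is integrable since $2\beta>N$. The first forces $f$ to be a multiple of $Rg$, that is, of (\ref{traceopt}).

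Conversely, let $g$ be of the form (\ref{hlsopt}) with $\Vert g\Vert_q=1$, and let $f=Rg$. Then $\Vert f\Vert_{D_\alpha}^2=C_{m,\alpha,n}$, and (\ref{adjoint}) gives $\Vert\tau_mf\Vert_p\ge\Vert f\Vert_{D_\alpha}^2$. Hence $\Vert\tau_mf\Vert_p^2\ge C_{m,\alpha,n}\Vert f\Vert_{D_\alpha}^2$, and equality holds in (\ref{trace}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{beckner} W. Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser-Trudinger inequality}, Ann. of Math. \textbf{138} (1993), 213--242.

\bibitem{beckner2} W. Beckner, \emph{Functionals for multilinear fractional embedding}, arXiv:1405.5453.

\bibitem{ccl} E. A. Carlen, J. A. Carrillo and M. Loss, \emph{Hardy-Littlewood-Sobolev inequalities via fast diffusion flows}, Proc. Natl. Acad. Sci. USA \textbf{107} (2010), 19696--19701.

\bibitem{carlenloss} E. A. Carlen and M. Loss, \emph{Extremals of functionals with competing symmetries}, J. Funct. Anal. \textbf{88} (1990), 437--456.

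\bibitem{chenlutang} L. Chen, G. Lu and H. Tang, \emph{Stability of Hardy-Littlewood-Sobolev inequalities with explicit lower bounds}, arXiv:2301.04097.

\bibitem{douadyearle} A. Douady and C. J. Earle, \emph{Conformally natural extension of homeomorphisms of the circle}, Acta Math. \textbf{157} (1986), 23--48.

\bibitem{einavloss} A. Einav and M. Loss, \emph{Sharp trace inequalities for fractional Laplacians}, Proc. Amer. Math. Soc. \textbf{140} (2012), 4209--4216; arXiv:1105.4079.

\bibitem{escobar} J. F. Escobar, \emph{Sharp constant in a Sobolev trace inequality}, Indiana Univ. Math. J. \textbf{37} (1988), 687--698.

\bibitem{flinversion} R. L. Frank and E. H. Lieb, \emph{Inversion positivity and the sharp Hardy-Littlewood-Sobolev inequality}, Calc. Var. Partial Differential Equations \textbf{39} (2010), 85--99.

\bibitem{flheisenberg} R. L. Frank and E. H. Lieb, \emph{Sharp constants in several inequalities on the Heisenberg group}, Ann. of Math. \textbf{176} (2012), 349--381.

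\bibitem{franklieb} R. L. Frank and E. H. Lieb, \emph{A new, rearrangement-free proof of the sharp Hardy-Littlewood-Sobolev inequality}, in: Spectral Theory, Function Spaces and Inequalities, Springer, Basel, 2012, 55--67; arXiv:1010.5821.

\bibitem{hangwang} F. Hang and X. Wang, \emph{A simpler proof of Frank and Lieb's sharp inequality on the Heisenberg group}, arXiv:2211.10301.

\bibitem{hersch} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{270} (1970), A1645--A1648.

\bibitem{laugesen} R. S. Laugesen, \emph{Well-posedness of Hersch-Szeg\H{o}'s center of mass by hyperbolic energy minimization}, arXiv:2006.12531.

\bibitem{lieb} E. H. Lieb, \emph{Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities}, Ann. of Math. \textbf{118} (1983), 349--374.

\bibitem{analysis} E. H. Lieb and M. Loss, \emph{Analysis}, second edition, American Mathematical Society, Providence, 2001.

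\bibitem{steinweiss} E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, Princeton, 1971.

\end{thebibliography}

\end{document}
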